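\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstar}{\ensuremath{\mathrm{C}^*}}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{e\thesection.\arabic{equation}}

\title{A short proof of equivariant property (SI)}
\author{Claude}
\date{Autonomous unpublished manuscript}

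\begin{document}

\begin{abstract}
We give a short proof of Szab\'o's theorem that a non-elementary separable simple nuclear \cstar-algebra with very weak comparison has equivariant property (SI) relative to every action of a countable amenable group.
The algebra may be non-unital, and it may have unbounded traces or no traces.
The earlier proof rests on Kishimoto's theorem about outer automorphisms.
We replace this by an elementary contraction argument, which becomes available when one divides the group by the kernel of its action on the central sequence algebra.
Beyond basic \cstar-algebra theory, the proof uses only excision of pure states, the matrix form of Glimm's lemma, and a diagonal argument.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A recurring task in the structure theory of simple nuclear \cstar-algebras is to turn a statement that holds up to a tracially small error into one that holds in norm.
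Matui--Sato's property (SI) \cite{MS12} does this inside the central sequence algebra.
It allows one to move any tracially null positive contraction underneath any positive contraction that equals $1$ on a tracially large piece.
Given a group action, equivariant property (SI) asks for the same inside the fixed point algebra.
This is the step that leads from tracial information to equivariant Jiang--Su stability in \cite{MS14, Sato, Szabo, SzaboWouters}, and the recent preprints \cite{OpenAI, Gardella} depend on it as well.

Matui--Sato \cite{MS14} established equivariant property (SI) for certain strongly outer actions.
Sato \cite{Sato} removed the outerness assumption for unital algebras, under a restriction on their traces.
The general result is due to Szab\'o \cite[Theorem B]{Szabo}:

\begin{theoremi} \label{theorem-A}
Let $\alpha:\Gamma\curvearrowright A$ be an action of a countable amenable group on a non-elementary separable simple nuclear \cstar-algebra with very weak comparison.
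Then $A$ has equivariant property (SI) relative to $\alpha$.
\end{theoremi}

The purpose of this note is to give a simpler proof.
As in the above references, we first solve the non-equivariant problem by an element whose translates are orthogonal, and then average over F{\o}lner sets.
The difficulty lies in the orthogonality.
In \cite{Sato, Szabo} it is arranged for those $g\in\Gamma$ for which $\alpha_g$ is outer, by means of the small Rokhlin towers of \cite[Proposition 2.1]{Sato}.
Their construction starts from Kishimoto's theorem \cite[Lemma 1.1]{Kishimoto}, which relies on the spectral theory of automorphisms.
From it one obtains a pure state that is disjoint from its translates, and then one approximates the central cover of that state in $A^{**}$ by a central net.
Finally the towers are carried through a quantitative strengthening of Matui--Sato's excision argument \cite[Lemma 3.6]{Szabo}.
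The later treatments \cite[Section 3]{Nawata} and \cite[Section 3]{SzaboII} follow or quote this route.

None of this is needed, because the averaging takes place in the central sequence algebra $F_\omega(A)$.
It only matters whether $g$ acts trivially there.
If it does, then invariance under $g$ is automatic.
If it does not, then there is a positive element $b\in F_\omega(A)$ of norm one with $\|b\tilde\alpha_g(b)\|=\theta<1$, as there is for any non-trivial automorphism of any \cstar-algebra.
Now replace an element $v\in A$ by $vb$.
By simplicity this does not change the norm of $v$, whereas by centrality it shrinks every overlap $\|v^*x\alpha_g(v)\|$ by the factor $\theta$.
Hence the overlaps can be made arbitrarily small.
This argument is carried out in Section \ref{sec:excision}, and it is the main new point.

The remaining steps also become shorter.
The argument just sketched applies directly to an element excising a pure state, so there are no towers to keep track of.
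We obtain a single element of the ultrapower satisfying four exact relations, and the rest of the proof consists of algebraic computations with it.
Unbounded traces occur only in Lemma \ref{lem:comparison}, where they are handled by one inequality between commuting elements.
This replaces \cite[Proposition 2.4, Lemmas 2.10, 3.1 and 3.2]{Szabo}.

We do not assume ordinary property (SI), and the proof of Theorem \ref{theorem-A} uses no result from \cite{MS12, Sato, Szabo}.
It is complete at the end of Section \ref{sec:SI}.
The last section records that the same argument applies to inclusions into ultraproducts.


\section{Preliminaries}

We fix a free ultrafilter $\omega$ on $\IN$.
``For $\omega$-all $n$'' means for all $n$ in some member of $\omega$, and $x=_\eps y$ means $\|x-y\|\leq\eps$.
The Pedersen ideal of $A$ is denoted by $\CP(A)$.
We write $\tilde A$ for the minimal unitization, so $\tilde A=A$ if $A$ is unital.
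States and automorphisms are tacitly extended to $\tilde A$.

\begin{notation}[cf.\ \cite{Kirchberg}]
Let $A_\omega$ be the norm ultrapower of $A$, and let
\[
F_\omega(A)=(A_\omega\cap A')/(A_\omega\cap A^\perp),
\]
where $A_\omega\cap A^\perp$ is the two-sided annihilator of $A$.
For $y\in A$ and $z\in A_\omega\cap A'$, the product $yz$ depends only on the class $[z]\in F_\omega(A)$.
In particular
\begin{equation} \label{eq:class}
\|yz\|\leq\|y\|\cdot\|[z]\|.
\end{equation}
An action $\alpha:\Gamma\curvearrowright A$ induces an action on $A_\omega$, again called $\alpha$, and an action $\tilde\alpha$ on $F_\omega(A)$.
\end{notation}

\begin{notation}[see \cite{ERS}]
Let $A$ be simple, and let $T(A)$ be its cone of lower semi-continuous traces $A_+\to[0,\infty]$.
Two of these are trivial, namely the zero trace and the trace that is infinite on $A_+\setminus\set{0}$.
All others take values in $(0,\infty)$ on $\CP(A)_+\setminus\set{0}$.
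If there are no others, $A$ is called traceless.
A compact generator is a compact set of non-trivial traces that contains a multiple of each non-trivial trace.
For every non-zero $c\in\CP(A)_+$, the set $\set{\tau\in T(A)\mid\tau(c)=1}$ is an example; it is empty if $A$ is traceless.
We write $d_\tau(a)=\lim_{k\to\infty}\tau(a^{1/k})$.

Every sequence $\tau_n\in T(A)$ defines a lower semi-continuous trace on $A_\omega$, called a generalized limit trace, by
\[
\tau^\omega(x)=\sup_{\eps>0}\lim_{n\to\omega}\tau_n\big((x_n-\eps)_+\big),
\]
where $(x_n)_n$ is a bounded sequence of positive elements representing $x$.
\end{notation}

The following two definitions are those of \cite[Definitions 1.2, 2.5 and 2.7]{Szabo}.

\begin{definition}
A simple \cstar-algebra $A$ has very weak comparison if for each compact generator $K$ and each $\eta>0$ there is $\delta>0$ with the following property.
If $p,q\in\CP(A)_+$ are non-zero and satisfy $d_\tau(p)\leq\delta$ and $d_\tau(q)\geq\eta$ for all $\tau\in K$, then $z^*qz=_\eta p$ for some $z\in A$.
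\end{definition}

\begin{definition} \label{def:SI}
Let $A$ be separable and simple, and let $e,f$ be positive contractions in $A_\omega\cap A'$ or in $F_\omega(A)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We call $e$ tracially null if $\tau^\omega(ae)=0$ whenever $a\in\CP(A)_+$ and $\tau^\omega$ is a generalized limit trace with $\tau^\omega(a)<\infty$.
\item If $A$ has non-trivial traces, we call $f$ tracially supported at 1 if for each non-zero $a\in\CP(A)_+$ there is $\kappa>0$ such that $\inf_k\tau^\omega(af^k)\geq\kappa\tau^\omega(a)$ for all generalized limit traces with $0<\tau^\omega(a)<\infty$.
If $A$ is traceless, the requirement is instead that $\|af\|=\|a\|$ for all $a\in A_+$.
\end{enumerate}
We say that $A$ has equivariant property (SI) relative to $\alpha:\Gamma\curvearrowright A$ if, for all positive contractions $e,f\in F_\omega(A)^{\tilde\alpha}$ as in (i) and (ii), some contraction $s\in F_\omega(A)^{\tilde\alpha}$ satisfies $fs=s$ and $s^*s=e$.
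\end{definition}

We will use three standard tools.

\begin{theorem}[Excision; {\cite[Proposition 2.2]{AAP}, \cite[Theorem 1.4.10]{BO}}] \label{thm:AAP}
Let $\lambda$ be a pure state on a \cstar-algebra $B$, let $\CF\subset\tilde B$ be finite and let $\eps>0$.
There is $b\in B_+$ of norm one with $\|b(x-\lambda(x))b\|<\eps$ for all $x\in\CF$.
\end{theorem}

\begin{theorem}[Glimm's lemma for matrices; {\cite[Proposition 1.7.1]{BO}}] \label{thm:Glimm}
Let $B$ be a separable unital \cstar-algebra of operators on a separable Hilbert space $\CH$ that contains no non-zero compact operator.
Every unital completely positive map $B\to M_N$ is a pointwise limit of maps $x\mapsto W^*xW$, where $W:\IC^N\to\CH$ is an isometry.
\end{theorem}

\begin{lemma}[Kirchberg's $\eps$-test] \label{lem:test}
Let $\alpha:\Gamma\curvearrowright A$ be an action and $R>0$.
Consider countably many relations $P(z)=0$, where each $P$ is a noncommutative $*$-polynomial in translates $\alpha_g(z)$ of an unknown $z\in A_\omega$, with coefficients in $(\tilde A)_\omega$.
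Suppose that any finitely many of them can be satisfied, up to an arbitrarily small error in norm, by an element of norm at most $R$.
Then one element of norm at most $R$ satisfies all of them exactly.
\end{lemma}

This is \cite[Lemma 3.1]{KR}, applied to the $R$-ball of $A$ and the functions $z\mapsto\|P_n(z)\|$ obtained by lifting the coefficients of $P$ to sequences.
Our relations will often depend linearly and continuously on a parameter in the separable algebra $\tilde A$.
Such a family counts as countable, since one may pass to a dense sequence of parameters.

\begin{remark}
The relation of the arguments below to earlier work is as follows.
\begin{itemize}[leftmargin=*]
\item Lemma \ref{lem:comparison} is an approximate form of \cite[Lemma 2.5]{MS12} and \cite[Lemma 3.2]{Szabo}.
\item Lemma \ref{lem:norm} is well known.
The conclusion of Proposition \ref{prop:excision} also follows from Kishimoto's theorem, and what we contribute is its elementary proof.
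\item Dividing by the kernel of the action on central sequences is customary for von Neumann algebras; see \cite{Connes} and \cite[Section 3]{Sato}.
A model for Proposition \ref{prop:excision} is Connes' observation that an automorphism of a factor acts either trivially or properly outerly on the central sequence algebra.
Centrally trivial automorphisms of \cstar-algebras were studied by Phillips \cite{Phillips}.
\item Lemma \ref{lem:nuclear} and the formula $s=\sum_i d_irc_i$ come from \cite[Section 3]{MS12} and \cite[Section 5]{KR}.
For non-unital algebras, Nawata \cite[Section 3]{Nawata} likewise uses one pure state on the unitization.
\item The final averaging is that of \cite[Proposition 4.5]{MS14}, \cite[Proposition 5.1]{Sato} and \cite[Theorem 4.2]{Szabo}.
\end{itemize}
\end{remark}


\section{Comparison in the ultrapower}

This section contains the only use of traces and of comparison.

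\begin{lemma} \label{lem:comparison}
Let $A$ be separable and simple with very weak comparison.
Let $e,f\in A_\omega\cap A'$ be positive contractions such that $e$ is tracially null and $f$ is tracially supported at 1.
Let $a\in A_+$ have norm one, let $h\in\CP(A)_+$ be a contraction, and let $0<\eps<1$.
Then there is a contraction $r\in A_\omega$ with
\[
r^*r=_{2\eps}he,\qquad ar=_\eps r,\qquad fr=_\eps r.
\]
\end{lemma}
\begin{proof}
Represent $he$ and $af$ by sequences of positive contractions $x_n$ and $y_n$, respectively.
Put $t=\sqrt{1-\eps}$ and
\[
p_n=(x_n-\eps)_+,\qquad q_n=(y_n-t^2)_+.
\]
These elements belong to $\CP(A)$.
For the compact generator $K=\set{\tau\mid\tau((a-\frac12)_+)=1}$, we claim that
\begin{equation} \label{eq:ranks}
\lim_{n\to\omega}\sup_{\tau\in K}d_\tau(p_n)=0
\quad\text{and}\quad
\lim_{n\to\omega}\inf_{\tau\in K}d_\tau(q_n)>0.
\end{equation}
If $K$ is empty, the supremum is $0$ and the infimum is $\infty$.
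Otherwise we can pick nearly optimal traces for each $n$, so it suffices to check both assertions along an arbitrary sequence $\tau_n\in K$.
The associated generalized limit trace satisfies $\tau^\omega((a-\frac12)_+)\leq1\leq\tau^\omega(a)$.
Its restriction to $A$ is therefore non-trivial, and takes values in $(0,\infty)$ on $\CP(A)_+\setminus\set{0}$.
The first assertion now follows from
\[
\frac{\eps}{2}\lim_{n\to\omega}d_{\tau_n}(p_n)\leq\lim_{n\to\omega}\tau_n\big((x_n-\tfrac{\eps}{2})_+\big)\leq\tau^\omega(he)=0.
\]
For the second, put $a_0=(a-t)_+\neq0$.
In the commutative algebra $\cstar(a,f)$ we have
\[
t\,a_0f^k\leq t^{k+1}a_0+(af-t^2)_+,\qquad k\geq1.
\]
Indeed, the first summand dominates the left side at characters where $f\leq t$, and the second does so where $f>t$.
Applying $\tau^\omega$ and letting $k\to\infty$ gives
\[
0<t\inf_k\tau^\omega(a_0f^k)\leq\tau^\omega\big((af-t^2)_+\big)\leq\lim_{n\to\omega}d_{\tau_n}(q_n).
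\]
This proves \eqref{eq:ranks}.

We have $q_n\neq0$ for $\omega$-all $n$.
This follows from \eqref{eq:ranks} if $K\neq\emptyset$, and from $\|af\|=1$ if $A$ is traceless.
Apply very weak comparison with some $\eta\in(0,\eps]$ that is smaller than the second limit in \eqref{eq:ranks}.
For $\omega$-all $n$ we get $z_n\in A$ with $z_n^*q_nz_n=_\eps p_n$, where we take $z_n=0$ if $p_n=0$.
Since $\|p_n\|\leq1-\eps$, the elements $r_n=q_n^{1/2}z_n$ are contractions, and $r_n^*r_n=_{2\eps}x_n$.
Moreover $\|(1-y_n)r_n\|\leq\eps$, because $1-y_n\leq\eps$ on the support of $q_n$.
They thus define a contraction $r\in A_\omega$ with $r^*r=_{2\eps}he$ and $\|(1-af)r\|\leq\eps$.
As $(1-a)^2$ and $(1-f)^2$ are both dominated by $(1-af)^2$, this element is as required.
\end{proof}


\section{Excision with orthogonal translates} \label{sec:excision}

\begin{notation}
For an action $\alpha:\Gamma\curvearrowright A$, we denote by $\Lambda$ the kernel of the induced action $\tilde\alpha:\Gamma\curvearrowright F_\omega(A)$.
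It is a normal subgroup of $\Gamma$.
\end{notation}

\begin{lemma} \label{lem:norm}
Let $A$ be simple, and let $b\in A_\omega\cap A'$ be a positive contraction with $\|[b]\|=1$.
Then $\|vb\|=1$ for every $v\in A$ of norm one.
\end{lemma}
\begin{proof}
Let $0<t<1$.
The set $\set{y\in A\mid y(b-t)_+=0}$ is a closed two-sided ideal.
It is proper because $[(b-t)_+]\neq0$, and hence it is zero.
So $(|v|-t)_+(b-t)_+\neq0$.
Since $|v|$ and $b$ commute, we get $\|vb\|=\||v|b\|\geq t^2$.
Now let $t\to1$.
\end{proof}

\begin{lemma} \label{lem:gap}
Let $\beta\neq\operatorname{id}$ be an automorphism of a \cstar-algebra $B$.
Then there is $b\in B_+$ of norm one with $\|b\beta(b)\|<1$.
\end{lemma}
\begin{proof}
Choose $x\in B$ and a pure state $\mu$ with $\eps:=\frac12|\mu(\beta(x))-\mu(x)|>0$.
Let $b$ be given by Theorem \ref{thm:AAP} for $\mu$, the set $\set{x,\beta(x)}$ and $\eps$.
Recall that if a state $\psi$ takes the value $1$ on a positive contraction $c$, then $\psi(cyc)=\psi(y)$ for all $y$.

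Suppose that $\|b\beta(b)\|=1$, and take a state $\psi$ with $\psi(b\beta(b)^2b)=1$.
From $b\beta(b)^2b\leq b$ we get $\psi(b)=1$.
It follows that $\psi(\beta(b)^2)=1$, and so $\psi(\beta(b))=1$.
Both $\psi$ and $\psi\circ\beta$ thus take the value $1$ on $b$.
By the choice of $b$, both are within $\eps$ of $\mu$ on $x$ and on $\beta(x)$.
In particular
\[
|\psi(\beta(x))-\mu(\beta(x))|<\eps\quad\text{and}\quad|\psi(\beta(x))-\mu(x)|<\eps,
\]
which contradicts the definition of $\eps$.
\end{proof}

\begin{proposition} \label{prop:excision}
Let $\alpha:\Gamma\curvearrowright A$ be an action on a simple \cstar-algebra, and let $\lambda$ be a pure state on $A$.
Let $\CF\subset\tilde A$ and $G\subset\Gamma\setminus\Lambda$ be finite sets, and let $\eps>0$.
Then there is $v\in A$ of norm one such that
\[
\|v^*(x-\lambda(x))v\|<\eps\quad\text{and}\quad\|v^*x\alpha_g(v)\|<\eps,\qquad x\in\CF,\ g\in G.
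\]
\end{proposition}
\begin{proof}
Let $V$ be the set of all $v\in A$ of norm one that satisfy the first inequality for all $x\in\CF$.
It is non-empty by Theorem \ref{thm:AAP}, so we may assume $G\neq\emptyset$.
Put
\[
N_g(v)=\sum_{x\in\CF}\|v^*x\alpha_g(v)\|\quad\text{and}\quad N(v)=\sum_{g\in G}N_g(v).
\]
It suffices to show that $\inf_V N=0$.
Apply Lemma \ref{lem:gap} to the automorphisms $\tilde\alpha_g\neq\operatorname{id}$ of $F_\omega(A)$.
We obtain $\theta<1$ and positive contractions $b_g\in A_\omega\cap A'$ with
\[
\|[b_g]\|=1\quad\text{and}\quad\|[b_g\alpha_g(b_g)]\|\leq\theta,\qquad g\in G.
\]

Given $v\in V$, choose $g\in G$ with $N_g(v)\geq N(v)/|G|$, and put $b=b_g$.
By Lemma \ref{lem:norm} we have $\|vb\|=1$, so $vb$ is represented by a sequence $v_n\in A$ of elements of norm one.
Since $b$ is a contraction, passing from $v$ to $vb$ increases none of the norms in the statement.
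Hence $v_n\in V$ for $\omega$-all $n$, and $\lim_{n\to\omega}N_h(v_n)\leq N_h(v)$ for all $h\in G$.
For $h=g$ we can do better.
As $b$ commutes with $A$,
\[
(vb)^*x\alpha_g(vb)=v^*x\alpha_g(v)\cdot b\alpha_g(b),
\]
and so \eqref{eq:class} gives $\lim_{n\to\omega}N_g(v_n)\leq\theta N_g(v)$.
Altogether,
\[
\inf_VN\leq\lim_{n\to\omega}N(v_n)\leq\Big(1-\frac{1-\theta}{|G|}\Big)N(v).
\]
The factor on the right is less than $1$ and does not depend on $v$.
Taking the infimum over $v\in V$ shows that $\inf_VN=0$.
\end{proof}


\section{Equivariant property (SI)} \label{sec:SI}

Nuclearity and non-elementarity enter only through the next lemma.

\begin{lemma} \label{lem:nuclear}
Let $\lambda$ be a pure state on a non-elementary separable simple nuclear \cstar-algebra $A$.
For every finite set $\CF\subset\tilde A$ and $\eps>0$, there are $c_1,\dots,c_N,d_1,\dots,d_N\in\tilde A$ with
\[
x=_\eps\sum_{i,j=1}^N\lambda(d_i^*xd_j)\,c_i^*c_j,\qquad x\in\CF.
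\]
\end{lemma}
\begin{proof}
Choose unital completely positive maps $\sigma:\tilde A\to M_m$ and $\psi:M_m\to\tilde A$ with $\psi(\sigma(x))=_{\eps/2}x$ for $x\in\CF$.
The matrix $(\psi(e_{ij}))_{i,j}$ is positive, so we can write $\psi(e_{ij})=\sum_{k=1}^mc_{ki}^*c_{kj}$ with $c_{ki}\in\tilde A$.
Let $N=m^2$, and let $\rho:\tilde A\to M_N$ be the direct sum of $m$ copies of $\sigma$.
Listing the $c_{ki}$ lexicographically as $c_1,\dots,c_N$, we have
\[
\psi(\sigma(x))=\sum_{i,j=1}^N\rho(x)_{ij}\,c_i^*c_j.
\]

Let $(\pi,\CH,\xi)$ be the GNS representation of $\tilde A$ associated to $\lambda$.
It is faithful, because $A$ is a simple essential ideal.
If $\pi(\tilde A)$ contained a non-zero compact operator, then so would $\pi(A)$, and $A$ would be elementary by irreducibility and simplicity.
Theorem \ref{thm:Glimm} thus gives vectors $\xi_1,\dots,\xi_N\in\CH$ such that $\langle\pi(x)\xi_j,\xi_i\rangle$ is as close as we like to $\rho(x)_{ij}$, for all $x\in\CF$ and all $i,j$.
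After a small perturbation we may assume $\xi_i=\pi(d_i)\xi$ with $d_i\in\tilde A$.
Then $\langle\pi(x)\xi_j,\xi_i\rangle=\lambda(d_i^*xd_j)$, and the claim follows.
\end{proof}

\begin{proposition} \label{prop:orthogonal}
Let $\alpha:\Gamma\curvearrowright A$ be an action of a countable group on a non-elementary separable simple nuclear \cstar-algebra with very weak comparison.
Let $e,f\in F_\omega(A)$ be positive contractions such that $e$ is tracially null and $f$ is tracially supported at 1.
Then there is $s\in F_\omega(A)$ with
\[
fs=s,\qquad s^*s=e,\qquad s^*\tilde\alpha_g(s)=0\quad\text{for all }g\in\Gamma\setminus\Lambda.
\]
\end{proposition}
\begin{proof}
Lift $e$ and $f$ to positive contractions in $A_\omega\cap A'$, denoted by the same letters, and fix a pure state $\lambda$ on $A$.
We first find a contraction $r\in A_\omega$ such that
\begin{equation} \label{eq:r}
fr=r,\quad(r^*r-e)y=0,\quad r^*(x-\lambda(x))r=0,\quad r^*x\alpha_g(r)=0
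\end{equation}
for all $y\in A$, $x\in\tilde A$ and $g\in\Gamma\setminus\Lambda$.
By the $\eps$-test, it is enough to satisfy these relations approximately for finitely many $g$ and finitely many contractions $x,y$.
Given $0<\eps<1$, choose $v$ by Proposition \ref{prop:excision} for these $x$ and $g$.
Choose a contraction $h\in\CP(A)_+$ with $hy=_\eps y$ for these $y$.
Let $r$ be given by Lemma \ref{lem:comparison} for $a=vv^*$.
Then $fr=_\eps r$ and $(r^*r-e)y=_{3\eps}0$.
The contraction $w=v^*r$ satisfies $r=_\eps vw$, whence
\begin{align*}
r^*(x-\lambda(x))r&=_{4\eps}w^*\cdot v^*(x-\lambda(x))v\cdot w=_\eps0,\\
r^*x\alpha_g(r)&=_{2\eps}w^*\cdot v^*x\alpha_g(v)\cdot\alpha_g(w)=_\eps0.
\end{align*}
So we may fix an exact solution $r$ of \eqref{eq:r}.

The self-adjoint element $r^*r-e$ annihilates $A$.
Thus $r^*r$ lies in $A_\omega\cap A'$ and has the same class as $e$.
We change our lift accordingly and assume from now on that $e=r^*r$.
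Then $r^*xr=\lambda(x)e$ for all $x\in\tilde A$.

Given a finite set $1\in\CF\subset\tilde A$ and $0<\eps<1$, choose $c_i,d_i$ by Lemma \ref{lem:nuclear} and put
\[
s=\sum_{i=1}^Nd_irc_i\in A_\omega.
\]
Since $e$ and $f$ commute with $\tilde A$, the relations \eqref{eq:r} give $fs=s$ and
\begin{align*}
s^*\alpha_g(s)&=\sum_{i,j}c_i^*\cdot r^*d_i^*\alpha_g(d_j)\alpha_g(r)\cdot\alpha_g(c_j)=0,&&g\in\Gamma\setminus\Lambda,\\
s^*xs&=\sum_{i,j}\lambda(d_i^*xd_j)\,c_i^*c_j\,e=_\eps xe,&&x\in\CF.
\end{align*}
Taking $x=1$ shows that $\|s\|^2\leq2$.
The $\eps$-test now yields $s\in A_\omega$ with $fs=s$, with $s^*\alpha_g(s)=0$ for all $g\in\Gamma\setminus\Lambda$, and with $s^*xs=xe$ for all $x\in\tilde A$.
In particular $s^*s=e$.
For $x\in A$, each of the four terms in
\[
(xs-sx)^*(xs-sx)=s^*x^*xs-s^*x^*s\,x-x^*s^*xs+x^*s^*s\,x
\]
equals $x^*xe$ up to the indicated sign, so the sum vanishes.
Hence $s\in A_\omega\cap A'$, and its class has the desired properties.
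\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-A}]
Let $e,f\in F_\omega(A)^{\tilde\alpha}$ be as in Definition \ref{def:SI}, and let $s$ be given by Proposition \ref{prop:orthogonal}.
By the definition of $\Lambda$, we may view $\tilde\alpha$ as an action of the amenable group $Q=\Gamma/\Lambda$.
As $e$ and $f$ are fixed, the elements $s_g=\tilde\alpha_g(s)$ satisfy
\[
fs_g=s_g\quad\text{and}\quad s_g^*s_h=\delta_{g,h}\,e,\qquad g,h\in Q.
\]
For a non-empty finite set $L\subset Q$, put $t_L=|L|^{-1/2}\sum_{h\in L}s_h$.
Then
\[
ft_L=t_L,\qquad t_L^*t_L=e,\qquad\|\tilde\alpha_g(t_L)-t_L\|^2\leq\frac{|gL\,\triangle\,L|}{|L|},\quad g\in Q.
\]
Lift $e$, $f$ and the $t_L$ to contractions in $A_\omega\cap A'$, and let $L$ run through a F{\o}lner sequence.
The $\eps$-test gives a contraction $t\in A_\omega$ with
\[
ty=yt,\quad(ft-t)y=0,\quad(t^*t-e)y=0,\quad(\alpha_g(t)-t)y=0
\]
for all $y\in A$ and $g\in\Gamma$.
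Its class belongs to $F_\omega(A)^{\tilde\alpha}$ and satisfies $f[t]=[t]$ and $[t]^*[t]=e$.
\end{proof}


\section{Inclusions into ultraproducts}

There is also a relative version of Theorem \ref{theorem-A} in \cite[Theorem 4.2]{Szabo}.
Let $B_n$ be simple \cstar-algebras with local strict comparison.
This means that non-zero elements $p,q\in\CP(B_n)_+$ satisfy $p\precsim q$ as soon as $d_\tau(p)<d_\tau(q)$ for all non-trivial traces $\tau$.
Let $\CB_\omega$ be their ultraproduct, and let $\beta$ be the ultraproduct of a sequence of actions $\Gamma\curvearrowright B_n$.
For a $\beta$-invariant separable simple subalgebra $A\subset\CB_\omega$, put $F(A,\CB_\omega)=(\CB_\omega\cap A')/(\CB_\omega\cap A^\perp)$.
Definition \ref{def:SI} carries over, with generalized limit traces formed from sequences $\tau_n\in T(B_n)$.
The traceless case is the one in which $\omega$-all $B_n$ are traceless.

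\begin{theorem} \label{thm:relative}
In this situation, let $\Gamma$ be countable and amenable, and let $A$ be non-elementary and nuclear.
Put $\alpha=\beta|_A$, and suppose that the kernel $\Lambda$ of $\tilde\alpha:\Gamma\curvearrowright F_\omega(A)$ acts trivially on $F(A,\CB_\omega)$.
Then the inclusion $A\subset\CB_\omega$ has equivariant property (SI) relative to $\beta$.
\end{theorem}
\begin{proof}
In the proof of Lemma \ref{lem:comparison}, represent $a$ by positive elements $a_n\in B_n$ of norm one, and use $K_n=\set{\tau\in T(B_n)\mid\tau((a_n-\frac12)_+)=1}$ in place of $K$.
Every sequence $\tau_n\in K_n$ again satisfies $\tau^\omega((a-\frac12)_+)\leq1\leq\tau^\omega(a)$, so the proof of \eqref{eq:ranks} is unchanged.
Each non-trivial trace on $B_n$ has a multiple in $K_n$.
Thus $p_n\precsim q_n$ for $\omega$-all $n$, which provides the elements $z_n$.

Proposition \ref{prop:excision} and Lemma \ref{lem:nuclear} concern $A$ alone.
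The proofs of Proposition \ref{prop:orthogonal} and Theorem \ref{theorem-A} therefore apply with $(\CB_\omega,\beta)$ in place of $(A_\omega,\alpha)$.
The hypothesis on $\Lambda$ ensures that $\Gamma/\Lambda$ acts on $F(A,\CB_\omega)$.

One adjustment is needed if $A$ is unital.
We read the scalar in \eqref{eq:r} as a multiple of the unit of the unitization of $\CB_\omega$, and we add $1_As=s$ to the relations imposed on $s$.
This relation holds for $\sum_id_irc_i$.
The outcome is then $s^*s=1_Ae$, which has the same class as $e$.
\end{proof}

\begin{remark}
In \cite[Theorem 4.2]{Szabo}, the triviality hypothesis is imposed on those $g$ for which $\alpha_g$ is inner.
The two formulations are equivalent, because an automorphism of a separable simple \cstar-algebra is inner if and only if it acts trivially on $F_\omega(A)$.
The non-trivial direction follows from \cite[Proposition 2.1]{Sato}, and hence from Kishimoto's theorem.
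This fact serves only to compare the two hypotheses.
It plays no role in the proofs of Theorems \ref{theorem-A} and \ref{thm:relative}.
\end{remark}


\end{document}
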